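\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\q}{\mathfrak q}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\begin{abstract}
We show that every finite abelian group is a direct summand of the class group of infinitely many real cyclotomic fields, and that three ramified primes suffice.
\end{abstract}

\title[Direct summands of class groups]{Direct summands of class groups of real cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

How much freedom is there in the structure of the class group of $\Q(\zeta_n)^+$? Cornell \cite{Co1} embedded each finite abelian group in the class group of a full cyclotomic field. For the real subfields, Cornell and Rosen (\cite{Co2}, \cite{CR}) obtained arbitrarily large $\ell$-ranks, and Ozaki \cite{Oz} did so with conductors having four prime factors. Mishra, Schoof and Washington \cite{MSW} then proved that each finite abelian group $G$ is a \emph{subgroup} of the class group of infinitely many real cyclotomic fields. In both of their constructions the number of primes dividing $n$ grows with the rank of $G$.

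These results are lower bounds, and they do not determine any cyclic factor of the class group. More is known when the field is unrestricted: Yahagi \cite{Ya} realized every finite abelian $\ell$-group as an $\ell$-class group, and Sonn \cite{So} realized every finite abelian group as a direct summand of a class group. We know of no earlier result of this kind for cyclotomic fields. Our main theorem supplies one.

\begin{thm}\label{thm1}
Every finite abelian group $G$ is a direct summand of the class group of infinitely many real cyclotomic fields.

More precisely, let $m\ge1$ and let $p\equiv 7\pmod 8$ be a prime not dividing $|G|$. There are an integer $k\ge 1$ and a prime $r$ such that, for infinitely many primes $q$, the group $G$ is a direct summand of the class group of $\Q(\zeta_n)^+$, where $n=mp^krq$.
\end{thm}

Taking $m=1$, we see that three ramified primes suffice, whatever $G$ is. Letting $m$ vary, we see that every real cyclotomic field is contained in one that has $G$ as a direct summand of its class group.

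If one asks only for subgroups, a much easier argument reduces the number of primes to two, and also gives very large subgroups for almost all $n$.

\begin{thm}\label{thm2}
Let $M\ge2$.
\begin{itemize}
\item[(a)] Let $p\ge5$ be prime. For all $q$ in a set of primes of positive density, the class group of $\Q(\zeta_{pq})^+$ contains $(\Z/M\Z)^{(p-3)/2}$.
\item[(b)] For all $n$ in a set of natural density one, the class group of $\Q(\zeta_n)^+$ contains $(\Z/M\Z)^h$ with $h\ge(\log n)^{\log\log\log n-C}$. Here $C$ is an absolute constant.
\end{itemize}
\end{thm}

To prove Theorem \ref{thm1} we compute certain character components of the class group exactly. Genus theory determines the coinvariants of such a component under the inertia group of $q$, and Chebotarev's theorem lets us prescribe them. If a prime above $q$ generates the component, then inertia acts trivially and the coinvariants are the whole component. Generation depends on a residue symbol of $q$ against itself, which we do not control. We therefore prepare several candidates for $r$, choose $q$ next, and select $r$ last.

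Sections 2 and 3 contain the preparations and Section 4 the proof. Section 5 says what remains open, and Section 6 proves Theorem \ref{thm2}.

\section{\bf Components of Class Groups in $\ell$-Extensions}

Fix $G\ne0$, $m$ and $p$ as in Theorem \ref{thm1}, and write
$$G=\bigoplus_{i=1}^s\Z/\ell_i^{a_i}\Z,$$
where $a_i\ge1$ and the primes $\ell_i$ need not be distinct. The integer $k$ below may be taken as large as we please, so we may assume that $p\nmid m$. For a number field $F$, we write $Cl_F$ for its class group and $Cl_F(f)$ for its ray class group modulo the integer $f$, with no infinite places in the modulus.

Let $K$ be the subfield of $\Q(\zeta_{p^k})$ of degree $p^{k-1}$, and let $\Delta=\Gal(K/\Q)$. For $k$ large, we can choose characters $\chi_i:\Delta\to\overline{\Q}_{\ell_i}^\times$ of \emph{distinct orders}, with associated primitive idempotents $e_i\in\Z_{\ell_i}[\Delta]$, such that
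\begin{itemize}
\item[(A)] $e_i(Cl_K\otimes\Z_{\ell_i})=0$;
\item[(B)] $\chi_i$ is nontrivial on the decomposition group of each prime dividing $mp$.
\end{itemize}
Indeed, both conditions hold once the order of $\chi_i$ exceeds a bound independent of $k$. For (B), this is because decomposition groups of primes are open in the Galois group of the $\Z_p$-extension of $\Q$. For (A), we use Washington's theorem \cite{Wa}: \emph{if $\ell\neq p$, the $\ell$-part of the class number is bounded in the layers of the cyclotomic $\Z_p$-extension of an abelian number field.} The $\ell$-class group of the layer of degree $p^j$ is the sum of the components of $Cl_K\otimes\Z_\ell$ for characters of order dividing $p^j$. So the components for characters of large order vanish.

We usually work with one index $i$ at a time and omit it, writing $\ell,a,\chi,e$. The ring $O=e\Z_\ell[\Delta]$ is the ring of integers of an unramified extension of $\Q_\ell$. Let $\F$ be its residue field. By (B), an $O$-module has no nonzero elements fixed by the decomposition group of a prime dividing $mp$. In particular it has none fixed by $\Delta$. We write modules additively, and $X/N$ means $X/NX$ when $N$ is an integer.

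An \emph{$\ell$-field} is a real abelian field $L$ of $\ell$-power degree. For $F=KL$ we have $\Gal(F/\Q)=\Delta\times\Gal(L/\Q)$, and we put
$$A_F=e(Cl_F\otimes\Z_\ell),\qquad A_F(f)=e(Cl_F(f)\otimes\Z_\ell),\qquad E_F=e(\mathcal O_F^\times\otimes\Z_\ell).$$
These are modules over the local ring $R_F=e\Z_\ell[\Gal(F/\Q)]=O[\Gal(F/K)]$. The class of an ideal in $A_F$ or $A_F(f)$ means the projection of its class. Since $F$ is real and $\chi\ne1$, the module $E_F$ is torsion free, and Dirichlet's unit theorem gives $E_F\otimes\Q\simeq R_F\otimes\Q$. We fix a generator $\epsilon$ of $E_K\simeq O$.

For a prime $q\equiv1\pmod\ell$, let $P_q$ be the exact power of $\ell$ dividing $q-1$. Suppose that $q$ splits completely in $F$. Choose a prime $\q$ above $q$ and a surjective homomorphism $\log:(\Z/q\Z)^\times\to\Z/P_q$. The formula
$$\lambda_q(x)=\sum_{g\in\Gal(F/\Q)}\log(g^{-1}x\bmod\q)\,g$$
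identifies $e((\mathcal O_F/q)^\times\otimes\Z_\ell)$ with $R_F/P_q$. If $f$ is a product of distinct primes of this kind, we have the exact sequence
\begin{equation}\label{ray}
E_F\xrightarrow{\ (\lambda_q)\ }\bigoplus_{q\mid f}R_F/P_q\longrightarrow A_F(f)\longrightarrow A_F\longrightarrow0.
\end{equation}

The following lemma is a form of genus theory.

\begin{lemma}\label{genus}
Let $L'\subseteq L$ be $\ell$-fields, and put $F'=KL'$, $F=KL$ and $\Gamma=\Gal(F/F')$. Let $f$ be squarefree and prime to $mp$. Assume that $F/F'$ is unramified outside $mpf$, and that each prime $q\mid f$ is $1$ modulo $\ell$, splits completely in $F'$, and has ramification index $P_q$ in $F/F'$. Let $H'/F'$ be the class field with group $A_{F'}(f)$. Then $H'F/F$ is unramified, and the Artin map followed by restriction gives an isomorphism from the coinvariants $(A_F)_\Gamma$ onto $A_{F'}(f)$.
\end{lemma}

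\begin{proof}
The field $H'$ is totally real. The extension $H'/F'$ is unramified outside $f$, and is tame above $q\mid f$ with index dividing $P_q$. By Abhyankar's lemma, $H'F/F$ is unramified. Since $\Delta$ acts trivially on $\Gamma$, we have $H'\cap F=F'$. Hence $\Gal(H'F/F)\simeq A_{F'}(f)$ is a quotient of $B=(A_F)_\Gamma$.

Let $H/F$ be the unramified extension with group $B$. It is Galois over $\Q$, and we must show that $H\subseteq H'F$. The group $X=\Gal(H/F')$ is a central extension of $\Gamma$ by $B$. A commutator of two elements of $X$ depends only on their images in $\Gamma$, so it lies in $B^\Delta=0$. Thus $X$ is abelian. The group $\Delta=\Gal(F'/L')$ acts on it, and $X=B\times X^\Delta$ because $\ell\nmid|\Delta|$. Let $H''$ be the fixed field of $X^\Delta$. Then $H=H''F$ and $\Gal(H''/F')\simeq B$.

Let $I\subseteq X$ be the inertia group of a prime of $F'$ dividing $mp$, and let $D\subseteq\Delta$ be the decomposition group of that prime. It is also the decomposition group in $K/\Q$ of the rational prime below. The group $I$ is stable under $D$ and embeds in $\Gamma$, so $D$ acts trivially on it. Since $B^D=0$, we get $I\subseteq X^D=X^\Delta$. Therefore $H''/F'$ is unramified outside $f$. It is also tame and totally real, so $H''\subseteq H'$.
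\end{proof}

We shall use the following $\ell$-fields. Let $L_0$ be the largest $\ell$-field in $\Q(\zeta_{mp^k})^+$, and put $F_0=KL_0$. For a prime $q\equiv1\pmod\ell$ not dividing $mp$, let $L_q$ be the largest $\ell$-field in $\Q(\zeta_q)$ if $\ell$ is odd, and in $\Q(\zeta_{pq})^+$ if $\ell=2$. Since $p\equiv3\pmod4$, in both cases $L_q$ is cyclic of degree $P_q$, totally ramified at $q$, and unramified outside $pq$. If $r$ and $q$ are two distinct such primes, then $\Q(\zeta_{mp^krq})^+$ has degree $(r-1)(q-1)$ over $\Q(\zeta_{mp^k})^+$. It follows that
\begin{equation}\label{index}
[\Q(\zeta_{mp^krq})^+:F_0L_rL_q]\ \text{ is prime to }\ell.
\end{equation}

\section{\bf Units and Auxiliary Primes}

We first show that the residues of units and the ray class of a prime can be prescribed independently, for all $i$ at once. This use of Chebotarev's theorem follows Thaine \cite{Th}.

\begin{lemma}\label{cheb}
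Let $c,f\ge1$. For each $i$, let $L^{(i)}$ be an $\ell_i$-field and put $F^{(i)}=KL^{(i)}$. Let $\Omega'$ be an abelian number field, at most tamely ramified at $p$, that contains every $L^{(i)}$ and every $\mu_{\ell_i^c}$. Put $\Omega=K\Omega'$.
\begin{itemize}
\item[(a)] The map $e_i((F^{(i)})^\times/\ell_i^c)\to\Omega^\times/\ell_i^c$ is injective.
\item[(b)] For each $i$, let a homomorphism $\phi_i:E_{F^{(i)}}\to\Z/\ell_i^c$ and a class $y_i\in A_K(f)$ be given, the modules being formed with $e_i$. There are infinitely many primes $q$ that split completely in $\Omega$ and for which a prime $\q$ of $\Omega$ above $q$, and the maps $\log$, can be chosen so that for every $i$
$$\log(x\bmod\q)\equiv\phi_i(x)\pmod{\ell_i^c}\qquad(x\in E_{F^{(i)}}),$$
and the prime of $K$ below $\q$ has class $y_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The field $K$ is totally and wildly ramified at $p$, so we may identify $\Delta$ with $\Gal(\Omega/\Omega')$. The kernel of $(F^{(i)})^\times/\ell_i^c\to\Omega^\times/\ell_i^c$ is $H^1(\Gal(\Omega/F^{(i)}),\mu_{\ell_i^c})$. The group $\Delta$ acts trivially on it, which proves (a).

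By (a), the $\ell_i^c$-th roots of the elements of $E_{F^{(i)}}/\ell_i^c$ generate an extension of $\Omega$ with group $X_i=\Hom(E_{F^{(i)}},\mu_{\ell_i^c})$. The class field of $A_K(f)$ meets $\Omega$ in $K$, since $\Delta$ acts trivially on $\Gal(\Omega/K)$. So it generates an extension of $\Omega$ with group $Y_i=A_K(f)$. All these extensions are Galois over $\Q$.

We claim that no two of the $2s$ modules $X_i,Y_i$ have a common composition factor for the action of $\Gal(\Omega/\Q)$. The group $\Delta$ acts on $Y_i$ through the conjugates of $\chi_i$ over $\Q_{\ell_i}$, and on $X_i$ through those of $\chi_i^{-1}$. The $\chi_i$ have distinct orders, so we need only compare $X_i$ with $Y_i$. If $\ell_i$ is odd, complex conjugation distinguishes them: it acts as $-1$ on $X_i$ and as $+1$ on $Y_i$. If $\ell_i=2$, then $\chi_i^{-1}$ is not of the form $\chi_i^{2^j}$, since $2$ is a square modulo $p$ and $-1$ is not. This proves the claim.

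The compositum therefore has group $\prod_i(X_i\times Y_i)$ over $\Omega$. Fix a generator $\xi_i$ of $\mu_{\ell_i^c}$. By Chebotarev's theorem, infinitely many primes $\q$ of $\Omega$, unramified and of degree one over $\Q$, have Frobenius element $(\xi_i^{\phi_i},y_i)_i$. For such a prime, choose the map $\log$ belonging to $i$ so that $x^{(q-1)/\ell_i^c}\equiv\xi_i^{\log x}\pmod\q$. This gives (b).
\end{proof}

Call a prime $r\nmid mp$ \emph{good} if, for every $i$, it is $1$ modulo $\ell^2$, it splits completely in $F_0$, and $\lambda_r(\epsilon)$ is a unit of $O/P_r$. There are infinitely many good primes. To see this, apply Lemma \ref{cheb} with $F^{(i)}=K$, $c=2$, $f=1$, surjective maps $\phi_i$, and a field $\Omega$ containing all the fields $F_0$.

Write $R_0=R_{F_0}$ and $E_0=E_{F_0}$. For a good prime $r$, let $F_r=F_0L_r$, and let $\gamma$ generate $\Gal(F_r/F_0)$. Put
$$T=\gamma-1,\qquad\nu=1+\gamma+\dots+\gamma^{P_r-1},\qquad R_r=R_{F_r}=R_0[\langle\gamma\rangle].$$
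Let $V_r$ be the kernel of $\nu$ on $E_{F_r}$.

\begin{prop}\label{units}
If $r$ is good, then $A_{F_r}=0$ and $E_{F_r}=E_0\oplus V_r$. Moreover $E_0\simeq R_0$ and $V_r\simeq R_r/\nu R_r$.
\end{prop}

\begin{proof}
By (A) and \eqref{ray}, we have $A_K(r)=0$. Lemma \ref{genus} for $F_r/K$ and Nakayama's lemma give $A_{F_r}=0$. Lemma \ref{genus} for $F_r/F_0$ then gives $A_{F_0}(r)=0$. So $A_{F_0}=0$, and $\lambda_r:E_0/P_r\to R_0/P_r$ is surjective. The two sides have the same order, so this map is an isomorphism. By Nakayama's lemma $E_0$ is cyclic, and a comparison of ranks gives $E_0\simeq R_0$.

The primes above $r$ are totally ramified in $F_r/F_0$, so norms of units are $P_r$-th powers modulo these primes. Hence $\nu E_{F_r}\subseteq\ker\lambda_r=P_rE_0$. The map $\nu/P_r$ is therefore a projection of $E_{F_r}$ onto $E_0$, with kernel $V_r$.

Let $\mathfrak R$ be a prime of $F_r$ above $r$. Since $A_{F_r}=0$, some $\Pi\in e(F_r^\times\otimes\Z_\ell)$ has divisor $e\mathfrak R$. Then $v=T\Pi$ lies in $V_r$. By Hilbert's Theorem 90, any $u\in V_r$ equals $Tx$ for some $x\in e(F_r^\times\otimes\Z_\ell)$, and the divisor of $x$ is fixed by $\gamma$. The extension $F_r/F_0$ is unramified outside $pr$. Divisors supported above $p$ have zero $e$-component, because $\Delta$ fixes them. So the divisor of $x$ is the sum of $\alpha\mathfrak R$, for some $\alpha\in R_0$, and a divisor coming from $F_0$. Since $A_{F_0}=0$, we can write $x=\alpha\Pi+y+w$ with $y\in e(F_0^\times\otimes\Z_\ell)$ and $w\in E_{F_r}$. Thus
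$$u=\alpha v+Tw\in R_rv+TV_r.$$
By Nakayama's lemma, $v$ generates $V_r$. The resulting surjection $R_r/\nu R_r\to V_r$ is a map of free $O$-modules of equal rank, so it is an isomorphism.
\end{proof}

We also need the modules $V_r$ for different $r$ to be independent modulo $\ell$.

\begin{lemma}\label{indep}
Let $S$ be a finite nonempty set of good primes, let $F_S$ be the compositum of the $F_r$ for $r\in S$, and let $W=E_0\oplus\bigoplus_{r\in S}V_r$. The natural map $W\to E_{F_S}$ is a split injection of $\Z_\ell$-modules.
\end{lemma}

\begin{proof}
Both modules are free over $\Z_\ell$, so it suffices to prove injectivity modulo $\ell$. Since $\Gamma=\Gal(F_S/K)$ is an $\ell$-group, it even suffices to prove injectivity on $(W/\ell)^\Gamma$. By Proposition \ref{units},
$$E_0/\ell\simeq\F[\Gal(F_0/K)],\qquad V_r/\ell\simeq\F[\Gal(F_0/K)][T]/(T^{P_r-1}).$$
Each of these has a one-dimensional space of invariants. So $(W/\ell)^\Gamma$ has dimension $1+|S|$ over $\F$.

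For $r\in S$, let $\mathfrak r$ be a prime of $K$ above $r$. By (A), some $\pi_r\in e(K^\times\otimes\Z_\ell)$ has divisor $e\mathfrak r$. In $F_r$ this divisor is $\ell$ times a divisor fixed by $\Gamma$. As $A_{F_r}=0$, the latter is the divisor of some $z_r\in e(F_r^\times\otimes\Z_\ell)$. Then $u_r=\pi_r-\ell z_r$ lies in $E_{F_r}=E_0\oplus V_r$. It is fixed by $\Gamma$ modulo $\ell E_{F_r}$, because $(g-1)z_r\in E_{F_r}$ for $g\in\Gamma$.

Thus $\epsilon$ and the $u_r$ give $1+|S|$ elements of $(W/\ell)^\Gamma$. Their images in $F_S^\times/\ell$ are those of $\epsilon$ and the $\pi_r$. These are linearly independent over $\F$ in $e(K^\times/\ell)$, as one sees from their divisors. They remain independent in $F_S^\times/\ell$ by Lemma \ref{cheb}(a), applied with $F^{(i)}=K$, $c=1$ and $\Omega\supseteq F_S$. So the map is injective on $(W/\ell)^\Gamma$.
\end{proof}

\section{\bf Proof of Theorem 1}

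Choose a set $S$ of $2^s$ good primes and a bijection
$$S\longrightarrow\{0,1\}^s,\qquad r\longmapsto(t_1(r),\dots,t_s(r)).$$
Let $f$ be the product of the primes in $S$. Choose $c$ so large that $\ell^{c-1}\ge\ell^aP_r$ for every $i$ and every $r\in S$.

\medskip\noindent{\it Step 1: The choice of $q$.}
Fix $i$ and a generator $\eta$ of the $R_0$-module $E_0$. For $r\in S$, let $v_r$ generate $V_r$. Since $\nu T=0$, Proposition \ref{units} shows that there is an $R_r$-linear map
$$\psi_r:E_{F_r}\to R_r,\qquad\psi_r(\eta)=\nu,\qquad\psi_r(v_r)=\ell^aT.$$
Let $\tau$ denote the coefficient of the identity in a group ring over $\Z_\ell$. For $\alpha\in R_0$ we have $\tau(\psi_r(\alpha\eta))=\tau(\alpha)$, which does not depend on $r$. By Lemma \ref{indep}, there is a $\Z_\ell$-linear map $\phi_i:E_{F_S}\to\Z_\ell$ whose restriction to each $E_{F_r}$ is $\tau\circ\psi_r$.

Use \eqref{ray} and (A) to describe $A_K(f)/\ell$, dividing the coordinate at $r$ by the unit $\lambda_r(\epsilon)$. This gives
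$$A_K(f)/\ell\simeq\F^S/\,\F\cdot(1,\dots,1).$$
Let $y_i\in A_K(f)$ be a class represented modulo $\ell$ by the vector $(t_i(r))_{r\in S}$.

Now apply Lemma \ref{cheb}(b) to the fields $F_S$, the maps $\phi_i$ modulo $\ell_i^c$, and the classes $y_i$. Take for $\Omega$ the field generated by all the $F_S$ and all the $\mu_{\ell_i^c}$. Let $q\nmid mpf$ be any of the infinitely many primes provided by the lemma. We write $\q$ also for the primes below $\q$.

\medskip\noindent{\it Step 2: The ray class groups modulo $q$.}
For $r\in S$ and $x\in E_{F_r}$, we have
$$\lambda_q(x)\equiv\sum_{g\in\Gal(F_r/\Q)}\tau(g^{-1}\psi_r(x))\,g=\psi_r(x)\pmod{\ell^c}.$$
Since $A_{F_r}=0$, the sequence \eqref{ray} gives $A_{F_r}(q)=R_r/J$, where $J$ is an ideal with
$$J+\ell^cR_r=(\nu,\ell^aT)+\ell^cR_r.$$
The ideal $J_0=(\nu,\ell^aT)$ contains $\ell^aP_r$, because $\nu\equiv P_r\pmod T$. Hence $\ell^cR_r\subseteq\ell J_0$. It follows that $J\subseteq J_0$ and $J+\ell J_0=J_0$, so $J=J_0$ by Nakayama's lemma.

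The $R_0$-module $R_r/\nu R_r$ is free with basis $1,T,\dots,T^{P_r-2}$. The ideal generated by $T$ has basis $P_r,T,\dots,T^{P_r-2}$. Therefore, as $R_0$-modules,
\begin{equation}\label{structure}
A_{F_r}(q)\simeq R_0/\ell^aP_r\ \oplus\ (R_0/\ell^a)^{P_r-2}.
\end{equation}
Since $P_r\ge\ell^2\ge4$ and $R_0$ is a nonzero free $\Z_\ell$-module, this group has $\Z/\ell^a\Z$ as a direct summand.

In the same way, on the field $F_0$ we have $\lambda_q(\alpha\eta)\equiv\alpha\pmod{\ell^c}$. So $\lambda_q$ is injective on $E_0/\ell$. The element $\epsilon$ is nonzero in $E_0/\ell$, since $E_K$ is the submodule of $E_0$ fixed by $\Gal(F_0/K)$. Hence some conjugate of $\epsilon$ has logarithm prime to $\ell$ at $\q$. This says that, on the field $K$, the element $\lambda_q(\epsilon)$ is a unit of $O/P_q$.

\medskip\noindent{\it Step 3: The choice of $r$.}
We may now normalize the coordinate at $q$ as we did those at $r\in S$, and we obtain
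$$A_K(fq)/\ell\simeq(\F^S\oplus\F)/\,\F\cdot(1,\dots,1).$$
The natural maps to $A_K(f)/\ell$ and to $A_K(rq)/\ell$ are given by forgetting coordinates. In particular, $A_K(rq)/\ell\simeq\F$ by the difference of the coordinates at $r$ and $q$.

Let $H/K$ be the class field with group $A_K(fq)/\ell$, and let $\QQ_0$ be the prime of $KL_q$ above $\q$. By Abhyankar's lemma, $\QQ_0$ is unramified in $HL_q/KL_q$. Let $\theta_i\in\Gal(H/K)$ be the restriction of its Frobenius element. Since $\QQ_0$ has degree one, the image of $\theta_i$ in $A_K(f)/\ell$ is the class of $\q$, which is the image of $y_i$. So $\theta_i$ is represented by a vector
$$\big((t_i(r))_{r\in S},\ x_i\big)$$
for some $x_i$ in the residue field belonging to $i$. Its image in $A_K(rq)/\ell$ is $t_i(r)-x_i$.

We know nothing about $x_1,\dots,x_s$. However, for each $i$ at least one of $0$ and $1$ differs from $x_i$. So there is a prime $r\in S$ such that
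\begin{equation}\label{nonzero}
t_i(r)-x_i\ne0\qquad\text{for every }i.
\end{equation}
Fix such an $r$, and put $n=mp^krq$.

\medskip\noindent{\it Step 4: The class group.}
Fix $i$ again, let $F=F_rL_q$, and let $\QQ$ be a prime of $F$ above $\QQ_0$. It has degree one, since $q$ splits completely in $F_r$ and is totally ramified in $L_q$. By Lemma \ref{genus} for $F/K$, the quotient of $A_F$ by the maximal ideal of $R_F$ is $A_K(rq)/\ell\simeq\F$. Because $\QQ$ has degree one over $\QQ_0$, its class maps to the image of $\theta_i$. This is nonzero by \eqref{nonzero}. By Nakayama's lemma, the class of $\QQ$ generates $A_F$ over $R_F$.

The group $\Gal(F/F_r)$ is the inertia group of $q$, so it fixes $\QQ$. As $R_F$ is commutative, this group acts trivially on all of $A_F$. Lemma \ref{genus} for $F/F_r$ now gives
$$A_F=(A_F)_{\Gal(F/F_r)}\simeq A_{F_r}(q).$$
By \eqref{structure}, the group $\Z/\ell_i^{a_i}\Z$ is a direct summand of $e_i(Cl_F\otimes\Z_{\ell_i})$.

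The field $F$ depends on $i$ only through $\ell=\ell_i$, and the idempotents $e_i$ with $\ell_i=\ell$ are mutually orthogonal. Hence the $\ell$-part of $G$ is a direct summand of $Cl_F\otimes\Z_\ell$. By \eqref{index}, lifting ideals to $\Q(\zeta_n)^+$ and then taking norms is an automorphism of $Cl_F\otimes\Z_\ell$. So $Cl_F\otimes\Z_\ell$ is a direct summand of the class group of $\Q(\zeta_n)^+$. This holds for every prime $\ell$ dividing $|G|$, and therefore $G$ is a direct summand of that class group.

Finally, $S$ is finite, so the same $r$ is selected for infinitely many $q$. Theorem \ref{thm1} follows. \qed

\section{\bf Remarks}

\begin{itemize}
\item[(i)] The primes $p,r,q$ can be chosen outside any given finite set. So for each $G$ there are infinitely many fields as in Theorem \ref{thm1} whose conductors are pairwise coprime and have three prime factors each.

\item[(ii)] The odd part of the class group of $\Q(\zeta_n)^+$ is a direct summand of the class group of $\Q(\zeta_n)$. For $G$ of odd order, Theorem \ref{thm1} therefore also strengthens Cornell's theorem \cite{Co1}.

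\item[(iii)] The elements $x_i$ in Step 3 involve residue symbols of $\q$ against its own conjugates. Such symbols are spins in the sense of \cite{FIMR}. Getting around an uncontrolled invariant of a prime by keeping several candidates in reserve is a familiar device in the construction of Galois extensions; compare \cite{KLR}. It is for this purpose that we need the third prime $r$.

\item[(iv)] We do not know whether two ramified primes suffice in Theorem \ref{thm1}. Our methods say nothing about conductors that are prime powers, even for subgroups. Nor do they show that a given $\ell$-group is the \emph{entire} $\ell$-class group of a real cyclotomic field. That would require control of the components for characters of order prime to $\ell$ that are ramified at $r$ or $q$.
\end{itemize}

\section{\bf Subgroups from Ray Class Fields}

This section is independent of the previous ones. It uses the classical construction of unramified extensions from ray class fields of a subfield, which goes back to Scholz. See Cornell \cite{Co1} and Lemmermeyer \cite{Le}.

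\begin{prop}\label{sub}
Let $M\ge2$, let $n$ have at least two odd prime divisors, and put $N=\Q(\zeta_n)^+$. Let $F\subseteq N$ have degree $d$. Let $f$ be a product of $t$ distinct prime divisors of $n$, each of which is $1$ modulo $M$ and splits completely in $F$. Suppose that $\Gal(N/F)$ can be generated by $g$ elements, and that the image of $\mathcal O_F^\times$ in $(\mathcal O_F/f)^\times\otimes\Z/M\Z$ can be generated by $u$ elements. If $td\ge u+g$, then $Cl_N$ contains $(\Z/M\Z)^{td-u-g}$.
\end{prop}

\begin{proof}
We use that any subquotient of a finite abelian group is isomorphic to a subgroup. Since $(\mathcal O_F/f)^\times\otimes\Z/M\Z\simeq(\Z/M\Z)^{td}$, the group $Cl_F(f)$ contains $(\Z/M\Z)^{td-u}$.

Let $H$ be the ray class field of $F$ modulo $f$. It is totally real. Above a prime $q\mid f$, the extension $H/F$ is tame with index dividing $q-1$. The ramification index of $q$ in $N/F$ is a multiple of $q-1$, since $n$ has another odd prime divisor. By Abhyankar's lemma $HN/N$ is unramified, so its group is a quotient of $Cl_N$. This group is also the kernel of $Cl_F(f)\to\Gal((H\cap N)/F)$. The target can be generated by $g$ elements, so the kernel contains $(\Z/M\Z)^{td-u-g}$.
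\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For (a), take $F=\Q(\zeta_p)^+$. Let $q$ split completely in the field generated by $\zeta_{pM}$ and the $M$-th roots of all units of $F$. These primes have positive density. Apply Proposition \ref{sub} with $n=pq$, $f=q$, $u=0$ and $g=1$.

For (b), let $n\le x$ and $y=\log\log x$. All but $o(x)$ of these $n$ have at most $2y$ prime divisors, and have two prime divisors $q_1,q_2\equiv1\pmod M$. Let $F$ be the largest subfield of $\Q(\zeta_n)^+$ in which $q_1$ and $q_2$ split completely, and let $d$ be its degree. Apply Proposition \ref{sub} with $f=q_1q_2$, $u=d$ and $g\le2y+1$. It gives a subgroup $(\Z/M\Z)^h$ with $h\ge d-2y-1$. It remains to show that $\log d\ge y\log y-O(y)$ for all but $o(x)$ values of $n$. We estimate $d$ in the way that $\varphi(n)/\lambda(n)$ is estimated in \cite{EPS}.

The group $\Gal(F/\Q)$ is the quotient of $(\Z/n\Z)^\times$ by a subgroup with five generators: $-1$, and a generator of inertia and a Frobenius element at each $q_j$. For a prime $\ell$, let $\omega_\ell(n)$ count the prime divisors of $n$ that are $1$ modulo $\ell$. The $\ell$-rank of $\Gal(F/\Q)$ is then at least $\omega_\ell(n)-5$. Hence
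$$\log d\ge w(n)-O(y),\qquad\text{where }w(n)=\sum_{\ell\le y}\omega_\ell(n)\log\ell.$$
By a theorem of Norton \cite{No} and Pomerance \cite{Po}, uniformly for $2\le j\le x$,
$$\sum_{q\le x,\ q\equiv1\,(\mathrm{mod}\ j)}\frac1q=\frac{y+O(\log j)}{\varphi(j)},$$
where $q$ runs over primes. We use this with $j=\ell$ and $j=\ell\ell'$, together with Mertens' estimates, to get
$$\sum_{q\le x}\frac{w(q)}q=y\log y+O(y),\qquad\sum_{q\le x}\frac{w(q)^2}q=O(y\log^2y).$$
The function $w$ is strongly additive. By the Tur\'an--Kubilius inequality, $w(n)=y\log y+O(y)$ for all but $O(x(\log y)^2/y)$ integers $n\le x$. The implied constants are absolute, so (b) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Co1} G. Cornell, \emph{Abhyankar's lemma and the class group}, Number Theory, Carbondale 1979, Lecture Notes in Math. 751, Springer, 1979, 82--88.

\bibitem{Co2} G. Cornell, \emph{Exponential growth of the $\ell$-rank of the class group of the maximal real subfield of cyclotomic fields}, Bull. Amer. Math. Soc. 8 (1983), 55--58.

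\bibitem{CR} G. Cornell and M. Rosen, \emph{The $\ell$-rank of the real class group of cyclotomic fields}, Compositio Math. 53 (1984), 133--141.

\bibitem{EPS} P. Erd\H{o}s, C. Pomerance and E. Schmutz, \emph{Carmichael's lambda function}, Acta Arith. 58 (1991), 363--385.

\bibitem{FIMR} J. B. Friedlander, H. Iwaniec, B. Mazur and K. Rubin, \emph{The spin of prime ideals}, Invent. Math. 193 (2013), 697--749.

\bibitem{KLR} C. Khare, M. Larsen and R. Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005), 709--734.

\bibitem{Le} F. Lemmermeyer, \emph{Ideal class groups of cyclotomic number fields III}, arXiv:1108.5678.

\bibitem{MSW} M. Mishra, R. Schoof and L. C. Washington, \emph{Class groups of real cyclotomic fields}, arXiv:2011.07409.

\bibitem{No} K. K. Norton, \emph{On the number of restricted prime factors of an integer I}, Illinois J. Math. 20 (1976), 681--705.

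\bibitem{Oz} M. Ozaki, \emph{An application of Iwasawa theory to constructing fields $\Q(\zeta+\zeta^{-1})$ which have class group with large $p$-rank}, Nagoya Math. J. 169 (2003), 179--190.

\bibitem{Po} C. Pomerance, \emph{On the distribution of amicable numbers}, J. Reine Angew. Math. 293/294 (1977), 217--222.

\bibitem{So} J. Sonn, \emph{Direct summands of class groups}, J. Number Theory 17 (1983), 343--349.

\bibitem{Th} F. Thaine, \emph{On the ideal class groups of real abelian number fields}, Ann. of Math. 128 (1988), 1--18.

\bibitem{Wa} L. C. Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension}, Invent. Math. 49 (1978), 87--97.

\bibitem{Ya} O. Yahagi, \emph{Construction of number fields with prescribed $l$-class groups}, Tokyo J. Math. 1 (1978), 275--283.

\end{thebibliography}

\end{document}
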